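# A SHORT PROOF OF THE TWO-PHASE LIMIT THEOREM FOR SAMPLE ESTIMATING EQUATIONS

Claude

*Autonomous unpublished manuscript*

Rubin-Bleuer and Schiopu Kratina [*Ann. Statist.* **33** (2005) 2789–2810] proved that the root of a sample estimating equation is asymptotically normal around a super-population parameter when both the model and the design are random. We give a short, self-contained proof that uses fewer hypotheses. The error of each phase is written as a geometric series. The convergence of this series gives a measurable and consistent root, and its first term gives the limit law. One averaging inequality joins the two phases. The same inequality yields all three parts of their theorem on asymptotic independence.

**1. Introduction.** A survey estimator of a model parameter carries two errors, one from generating the finite population and one from sampling it. Let $\bar y$ be the mean of a sample of size $n$, $\overline Y$ the mean of a population of size $N$, and $\mu$ the model mean. Then

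$$\sqrt n(\bar y-\mu)=\sqrt n(\bar y-\overline Y)+\sqrt n(\overline Y-\mu). \tag{1.1}$$

Following the super-population viewpoint of Hartley and Sielken [5], Rubin-Bleuer and Schiopu Kratina [10] placed both terms on one probability space. Their Theorem 5.1 gives conditions under which two such terms are asymptotically independent. Their Theorem 6.1 applies this to the root $\hat\theta_N$ of a sample estimating equation $\widehat G_N(\theta)=0$ and obtains its normal limit around the model parameter $\theta_0$. Both results remain in use; see Boistard, Lopuhaä and Ruiz-Gazen [1] for the first and Skalnes and Oberst [12] for the second.

The proof of Theorem 6.1 in [10] has three stages. It quotes the existence, consistency and normality theorems of Yuan and Jennrich [13] for the root $\theta_N$ of the finite population equation $G_N(\theta)=0$. It then adapts the methods of [13] to the design space, for almost every population. Finally, it combines the two limits by Theorem 5.1.

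In this article we prove directly the analogue of (1.1),

$$\sqrt n(\hat\theta_N-\theta_0)=-J^{-1}\bigl[\sqrt n\,\widehat G_N(\theta_N)+\sqrt n\,G_N(\theta_0)\bigr]+o_P(1), \tag{1.2}$$

where $J$ is the limiting Jacobian. We move from $\theta_0$ to $\theta_N$ by repeating the step $x\mapsto x-J^{-1}G_N(x)$, and then from $\theta_N$ to $\hat\theta_N$ by repeating $x\mapsto x-J^{-1}\widehat G_N(x)$. In each phase the steps shrink geometrically, with a ratio that tends to zero. Hence they sum to a root, and only the first step survives in the limit. The two first steps are the two terms of (1.2).

This removes the separate consistency argument, the limiting estimating function, the Taylor expansion with a random Jacobian, and the design-based limit theorem for $\hat\theta_N$. Three hypotheses of [10] are not needed: independence of the population vectors, design consistency of $\widehat G_N$, and almost sure convergence of $G_N(\theta_0)$. The only outside results used are the mean value inequality, bounded convergence, Lévy's continuity theorem and Slutsky's theorem.

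The tools have a long history. The iteration is the chord method, and its error bound is that of the contraction principle (see [8]). Contractions were used for estimating equations in [13] and by Jacod and Sørensen [6], who treat existence, rate and limit law in separate theorems. Ramos, Ramos, Rodrigues and Louzada [9] obtain a measurable root from the iterates and then pass to a Taylor expansion. Closest to our Lemma 4.1 are Theorems 2.1 and 2.2 of Kuchibhotla [7], which locate a root from an arbitrary starting point and compare it with the first Newton step. Cui [3] also observes that a contraction can give existence and an expansion together. These works concern a single phase. Combining a conditional limit with a marginal one by conditioning is also standard; see [10], Schenker and Welsh [11] and Chen and Rao [2]. Han and Wellner [4] study estimators in the product space by empirical process methods, under different hypotheses. Our contribution is the reduction of the whole two-phase theorem to one series and one averaging inequality.

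Section 2 describes the product space and gives the averaging inequality. Section 3 recovers Theorem 5.1 of [10]; there the idea is that of [10], and the gain is only in economy. Section 4, which does not depend on Section 3, contains the main theorem. The lemma and the two theorems are proved in the Appendix.

**2. The design, the model and the product space.** Populations and designs are indexed by $\nu=1,2,\ldots$. We omit this index when possible.

DEFINITION 2.1. The super-population is defined on a probability space $(\Omega,\mathscr F,P)$, with expectation $E_m$. A *design* consists of a finite or countable set $S$ of samples and probabilities $p(s,\omega)$, measurable in $\omega$, with $\sum_s p(s,\omega)=1$. For a bounded measurable function $W$ on $S\times\Omega$, put

$$E_dW(\omega)=\sum_{s\in S}p(s,\omega)W(s,\omega),\qquad E_{d,m}W=E_m(E_dW). \tag{2.1}$$

The corresponding probabilities are the *design law* $P_d$ and the *product law* $P_{d,m}$. A *model variable* is a measurable function of $\omega$ alone.

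This includes the product space of [10]. A model variable has the same law under $P$ and $P_{d,m}$, and it factors out of $E_d$. So if $\xi$ and $c$ are bounded model variables, real or complex, with $|\xi|\le1$, then

$$\bigl|E_{d,m}(\xi W)-E_m(\xi c)\bigr|=\bigl|E_m[\xi\,(E_dW-c)]\bigr|\le E_m|E_dW-c|. \tag{2.2}$$

REMARK 2.1. Suppose that $|W_\nu|\le1$ and $E_dW_\nu\to c$ in probability $P$. By bounded convergence the right-hand side of (2.2) tends to zero, whatever the sequence $\xi_\nu$. Taking $W_\nu$ to be an indicator, $c=0$ and $\xi_\nu=1$, we see that convergence in design probability for almost every $\omega$ implies convergence in product probability.

**3. Joint convergence of sample and model statistics.** Let $T_\nu$ be random vectors on the product spaces, and write $F_\nu(t,\omega)=P_d(T_\nu\le t)$. Let $\lambda_\nu$ be vectors of model variables.

THEOREM 3.1 (Theorem 5.1 of [10]).

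*(i) If $\lambda_\nu\Rightarrow\lambda$ in the model, the same holds in the product space.*

*(ii) Let $F(\cdot,\omega)$ be a random distribution function. Suppose that $F_\nu(t,\cdot)\to F(t,\cdot)$ in probability $P$ at each $t$ where $F(\cdot,\omega)$ is almost surely continuous. Then the product law of $T_\nu$ converges weakly to the law with distribution function $\overline F(t)=E_mF(t,\cdot)$. Also, an estimator that is design-consistent for almost every $\omega$ is consistent in the product space.*

*(iii) If the hypotheses of (i) and (ii) hold and $F$ is nonrandom, then $(T_\nu,\lambda_\nu)$ converges in the product space to the product of the two limit laws.*

**4. Roots of estimating equations.** Fix $\theta_0\in\mathbb R^\ell$ and a closed ball $B$ centered at $\theta_0$. Write $B_r$ for the closed ball of radius $r$ about $\theta_0$, $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. Random functions from $\mathbb R^\ell$ to $\mathbb R^\ell$ are taken to be jointly measurable. The notation $X_N=o_P(Y_N)$ means that $|X_N|\le\eta_NY_N$ with probability tending to one, for some $\eta_N\to0$ in probability.

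DEFINITION 4.1. A *consistent root* of a sequence of random functions $H_N$ is a sequence of random vectors $z_N$ such that $z_N\to\theta_0$ in probability and $H_N(z_N)=0$ with probability tending to one.

DEFINITION 4.2. Let $H_N$ be almost surely continuous on $B$. For $B_r\subset B$, let $\varepsilon_N(r)\in[0,\infty]$ be the least constant such that

$$|H_N(x)-H_N(y)-(x-y)|\le\varepsilon_N(r)\,|x-y|,\qquad x,y\in B_r. \tag{4.1}$$

It is measurable, since a countable dense set of pairs determines it. We call $H_N$ *nearly a translation* if $\varepsilon_N(r_N)\to0$ in probability for every sequence of positive constants $r_N\to0$.

The following lemma serves for both phases. Its probability space may depend on $N$.

LEMMA 4.1. *Let $H_N$ be nearly a translation. Let $a_N$ be random vectors with $a_N\to\theta_0$ and $H_N(a_N)\to0$ in probability. Then $H_N$ has a consistent root, any two consistent roots coincide with probability tending to one, and each of them satisfies*

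$$z_N-a_N=-H_N(a_N)+o_P(|H_N(a_N)|). \tag{4.2}$$

Now let $G_N(\theta)$ be a finite population estimating function and $\widehat G_N(\theta)$ its sample version. In [10], $G_N$ is a normalized sum of terms $g(Y_i,X_i,\theta)$. We use only that $G_N$ depends on $(\theta,\omega)$ and $\widehat G_N$ on $(\theta,s,\omega)$. A prime denotes the Jacobian in $\theta$. As $\nu\to\infty$, let $N\to\infty$, $n\to\infty$ and $n/N\to f\in[0,\infty)$. These are the conditions of [10], with their numbering and with the two neighborhoods reduced to a common ball $B$.

1. $G_N(\theta_0)\to0$ almost surely.
2. Almost surely, the $G_N$ are continuously differentiable on $B$ and $G_N'$ converges uniformly on $B$ to a nonrandom $J(\cdot)$. The matrix $J=J(\theta_0)$ is nonsingular.
3. $\sqrt N\,G_N(\theta_0)\Rightarrow N(0,\Gamma_m)$ in the model.
4. For almost every $\omega$, the $\widehat G_N$ are continuously differentiable on $B$ and $\sup_B\|\widehat G_N'-K_\omega\|\to0$ in design probability. Here $K_\omega(\cdot)$ does not depend on the sample, and $K_\omega(\theta_0)=J$.
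5. For almost every $\omega$, $\sqrt n\,\widehat G_N(\theta_N)\Rightarrow N(0,\Gamma_d)$ in the design law, where $\Gamma_d$ is nonrandom.

THEOREM 4.1 (Theorem 6.1 of [10]). *Assume Conditions 2–4. Then $G_N$ has a consistent root $\theta_N$ in the model space. If Condition 5 holds for such a root, then $\widehat G_N$ has a consistent root in the product space, and every consistent root $\hat\theta_N$ satisfies (1.2) and*

$$\sqrt n(\hat\theta_N-\theta_0)\Rightarrow N\bigl(0,\;J^{-1}[\Gamma_d+f\Gamma_m](J^{-1})^{\top}\bigr) \tag{4.3}$$

*in the product law. Any two consistent roots of the same equation coincide with probability tending to one.*

REMARK 4.1. The covariance in [10] is printed without the transpose, which is needed when $J$ is not symmetric. The matrices $\Gamma_d$ and $\Gamma_m$ may be singular.

REMARK 4.2. If either equation has a unique solution, as [10] requires when defining $\theta_N$, that solution agrees with our root with probability tending to one. It is therefore a consistent root, and the theorem applies to it. When the sample equation has several solutions, the proof in [10] selects one converging to $\theta_0$, as we do. The next example shows that a selection is necessary.

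EXAMPLE 4.1 (A distant root). Let the $Y_i$ be independent Bernoulli variables with mean $\theta_0=1/2$. Draw a simple random sample with replacement of size $n=N$, and set

$$G_N(\theta)=\theta-\overline Y,\qquad \widehat G_N(\theta)=(\theta-\bar y)(1-\theta/n).$$

Then $\widehat G_N$ is design-consistent, and Conditions 1–5 hold with $J=1$ and $\Gamma_d=\Gamma_m=1/4$. The root $\bar y$ satisfies (4.3), and the root $n$ does not.

REMARK 4.3 (The intermediate results of [10]). The roots constructed in the Appendix are limits of iterations that do not depend on the probability measure. Assume Condition 1 as well, and fix $\omega$ outside a null set. The bound (A.2) below lets us apply Lemma 4.1 to $J^{-1}G_N$ under the point mass at $\omega$. This shows that the constructed $\theta_N$ is a root for all large $N$ and converges to $\theta_0$ almost surely. Under Condition 5 for this root, we may also apply the lemma to $J^{-1}\widehat G_N$ under the design law at $\omega$. This gives the design consistency of $\hat\theta_N$ and the design limit $\sqrt n(\hat\theta_N-\theta_N)\Rightarrow N(0,J^{-1}\Gamma_d(J^{-1})^\top)$.

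REMARK 4.4 (On Condition 4). Continuity of $\widehat G_N'$ is invoked in the proof in [10], so we have stated it in Condition 4. We use it only to see that $K_\omega$ is continuous at $\theta_0$. If $\widehat G_N$ is merely differentiable, this follows instead from the other hypotheses of [10].

Indeed, fix $\omega$ outside a null set. By Conditions 1 and 2, $G_N$ converges on $B$ to a function $G$ with $G'=J(\cdot)$. By Condition 4, design consistency and a diagonal argument, there are samples $s_N$ along which $\widehat G_N'\to K_\omega$ uniformly and $\widehat G_N\to G$ on a countable dense subset of $B$. Termwise differentiation gives $K_\omega=G'=J(\cdot)$ in the interior of $B$, and $J(\cdot)$ is continuous.

## APPENDIX

PROOF OF LEMMA 4.1. If $X_N\to0$ in probability, there are positive constants $r_N\to0$ with $P(|X_N|\le r_N)\to1$. For example, take $r_N^2=E\min(|X_N|,1)+1/N$ and use Markov's inequality. Hence we can choose $r_N\to0$ so that, with probability tending to one,

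$$|a_N-\theta_0|+2|H_N(a_N)|\le r_N\qquad\text{and}\qquad \varepsilon:=\varepsilon_N(r_N)\le\tfrac12. \tag{A.1}$$

Omit the index $N$, and define $x_0=a$ and $x_{k+1}=x_k-H(x_k)$. Let $z=\lim_k x_k$ when the limit exists, and $z=a$ otherwise. Then $z$ is measurable.

On the event (A.1), we claim that $x_k\in B_r$ and $|H(x_k)|\le\varepsilon^k|H(a)|$ for all $k$. This is clear for $k=0$. If it holds up to $k$, then $|x_{k+1}-a|\le\sum_{j\le k}|H(x_j)|\le2|H(a)|$, so $x_{k+1}\in B_r$. By (4.1),

$$|H(x_{k+1})|=|H(x_{k+1})-H(x_k)-(x_{k+1}-x_k)|\le\varepsilon|H(x_k)|,$$

which proves the claim. Therefore

$$z=a-H(a)-\sum_{k\ge1}H(x_k),\qquad \sum_{k\ge1}|H(x_k)|\le2\varepsilon|H(a)|.$$

Moreover $z\in B_r$, and $H(z)=\lim_kH(x_k)=0$ by continuity. So $z$ is a consistent root that satisfies (4.2).

Any other consistent root $z'$ also lies in $B_r$ with probability tending to one, once $r_N\to0$ is chosen slowly enough. Then (4.1) gives $|z-z'|\le\frac12|z-z'|$, so $z'=z$ with probability tending to one. □

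PROOF OF THEOREM 4.1. Put $H_N=J^{-1}G_N$ and $\widehat H_N=J^{-1}\widehat G_N$. By the mean value inequality, the constant (4.1) of $\widehat H_N$ satisfies

$$\varepsilon_N(r_N)\le\|J^{-1}\|\Bigl(\sup_B\|\widehat G_N'-K_\omega\|+\sup_{B_{r_N}}\|K_\omega-J\|\Bigr). \tag{A.2}$$

For almost every $\omega$, the function $K_\omega$ is continuous, since along suitable samples it is a uniform limit of continuous functions. So if $r_N\to0$, Condition 4 makes (A.2) tend to zero in design probability. By Remark 2.1, $\widehat H_N$ is nearly a translation in the product space. The same bound, with $G_N'$ and $J(\cdot)$ in place of $\widehat G_N'$ and $K_\omega$, shows that $H_N$ is nearly a translation in the model space.

By Condition 3, $H_N(\theta_0)\to0$ in probability, and the model variable $V_N=\sqrt n\,G_N(\theta_0)$ converges in law to $N(0,f\Gamma_m)$. Lemma 4.1, applied to $H_N$ with $a_N=\theta_0$, gives the root $\theta_N$ and

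$$\sqrt n(\theta_N-\theta_0)=-J^{-1}V_N+o_P(1). \tag{A.3}$$

Let $U_N=\sqrt n\,\widehat G_N(\theta_N)$. By Condition 5, $E_de^{iu^\top U_N}\to e^{-u^\top\Gamma_du/2}$ almost surely for each $u$. Taking $W=e^{iu^\top U_N}$ and $\xi=e^{iv^\top V_N}$ in (2.2), we get

$$E_{d,m}e^{iu^\top U_N+iv^\top V_N}=e^{-u^\top\Gamma_du/2}\,E_me^{iv^\top V_N}+o(1)\longrightarrow e^{-(u^\top\Gamma_du+fv^\top\Gamma_mv)/2}.$$

By Lévy's theorem, $(U_N,V_N)$ converges in the product law to a pair of independent centered normal vectors with covariances $\Gamma_d$ and $f\Gamma_m$.

In particular, $U_N$ is bounded in probability, so $\widehat H_N(\theta_N)\to0$ in probability. Lemma 4.1, applied to $\widehat H_N$ with $a_N=\theta_N$ in the product space, gives the root $\hat\theta_N$ and

$$\sqrt n(\hat\theta_N-\theta_N)=-J^{-1}U_N+o_P(1). \tag{A.4}$$

Adding (A.3) and (A.4) gives (1.2), and (4.3) follows by Slutsky's theorem. The uniqueness statements are part of the lemma. □

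PROOF OF THEOREM 3.1. Part (i) holds because $\lambda_\nu$ has the same law in both spaces. The consistency statement in (ii) is Remark 2.1.

Let $t$ be a continuity point of $\overline F$, and put $\mathbf 1=(1,\ldots,1)$. The nonnegative variables $F(t+h\mathbf 1,\cdot)-F(t-h\mathbf 1,\cdot)$ decrease as $h\downarrow0$, and their means tend to zero. Hence $F(\cdot,\omega)$ is almost surely continuous at $t$, and the hypothesis of (ii) applies there. Take $W=I\{T_\nu\le t\}$ and $c=F(t,\cdot)$ in (2.2). The choice $\xi=1$ gives $P_{d,m}(T_\nu\le t)\to\overline F(t)$, which is (ii).

When $F$ is nonrandom, the choice $\xi=I\{\lambda_\nu\le u\}$ gives

$$P_{d,m}(T_\nu\le t,\ \lambda_\nu\le u)=F(t)\,P(\lambda_\nu\le u)+o(1).$$

This converges to the product of the two limiting distribution functions whenever $t$ and $u$ are continuity points of the respective limits. Such pairs are dense, which proves (iii). □

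## REFERENCES

[1] BOISTARD, H., LOPUHAÄ, H. P. and RUIZ-GAZEN, A. (2017). Functional central limit theorems for single-stage sampling designs. *Ann. Statist.* **45** 1728–1758.

[2] CHEN, J. and RAO, J. N. K. (2007). Asymptotic normality under two-phase sampling designs. *Statist. Sinica* **17** 1047–1064.

[3] CUI, E. H. (2026). *The Statistical Compass*, Section 13.3.1. arXiv:2606.11282.

[4] HAN, Q. and WELLNER, J. A. (2021). Complex sampling designs: Uniform limit theorems and applications. *Ann. Statist.* **49** 459–485.

[5] HARTLEY, H. O. and SIELKEN, R. L. (1975). A "super-population viewpoint" for finite population sampling. *Biometrics* **31** 411–422.

[6] JACOD, J. and SØRENSEN, M. (2018). A review of asymptotic theory of estimating functions. *Stat. Inference Stoch. Process.* **21** 415–434.

[7] KUCHIBHOTLA, A. K. (2018). Deterministic inequalities for smooth M-estimators. arXiv:1809.05172.

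[8] ORTEGA, J. M. and RHEINBOLDT, W. C. (1970). *Iterative Solution of Nonlinear Equations in Several Variables*. Academic Press, New York.

[9] RAMOS, P. L., RAMOS, E., RODRIGUES, F. A. and LOUZADA, F. Noniterative likelihood-derived estimation through auxiliary estimating equations. arXiv:2102.07356.

[10] RUBIN-BLEUER, S. and SCHIOPU KRATINA, I. (2005). On the two-phase framework for joint model and design-based inference. *Ann. Statist.* **33** 2789–2810. arXiv:math/0603078.

[11] SCHENKER, N. and WELSH, A. H. (1988). Asymptotic results for multiple imputation. *Ann. Statist.* **16** 1550–1566.

[12] SKALNES, E. and OBERST, M. (2026). Fixed-size active statistical inference. arXiv:2610.27389.

[13] YUAN, K.-H. and JENNRICH, R. I. (1998). Asymptotics of estimating equations under natural conditions. *J. Multivariate Anal.* **65** 245–260.
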